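# Dephasing-Free Photocurrent of Ultracold Fermions in Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a harmonically confined optical lattice, photoexcited fermions oscillate at a momentum dependent frequency and the holes they leave behind dephase. We show that one static trap removes both effects at any lattice depth. The resulting revivals of the full Schrödinger dynamics last longer than any power of the number of levels involved. We also find the exact limit of this approach: every band has a sharp energy above which no slowly varying trap works. For the lowest band of any one-dimensional lattice, this threshold exceeds its tight-binding value, 78% of the bandwidth.

---

Lattice amplitude modulation lifts fermionic atoms to a higher band and leaves holes in the lowest one, much as light does in a photoconductor. Heinze *et al.* [1] followed both excitations in a harmonic trap and explained their motion with the pendulum picture of [2]. They derived the momentum dependent frequency of the particles and a short-time law for the collapse of the holes. Hole revivals appeared in a shallow lattice, where they decayed, and were absent in deeper ones. Yamakoshi *et al.* [3] refined the simulations and pointed out that perfect revivals are prevented because the pendulum is not isochronous. Perfect revivals are known when each tunneling element is engineered individually [4,5] and for designed potentials without a lattice [6]. For uniform tunneling, on-site energies have been optimized numerically in short chains [7]. Classical isochronous wells go back to Huygens and Abel, and have been studied for relativistic and other nonquadratic kinetic energies [8,9].

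In this letter, we keep the lattice uniform and change only the trap. We determine exactly which part of a Bloch band can be made isochronous, and obtain an optimal bound valid for all lattices. We then construct a trap that serves particles and holes together, and prove that the revivals survive quantization to all orders. All derivations are given in the Supplemental Information.

We consider non-interacting atoms with the Hamiltonian

$$H=\frac{p^2}{2m}+V_L(x)+V(\varepsilon x). \tag{1}$$

We set $\hbar$ and the lattice constant to one. The lattice potential $V_L$ is smooth and periodic, and $\varepsilon$ measures how slowly the trap varies. By a trap we mean a smooth function with minimum zero, bounded together with its derivatives, which exceeds the energies of interest outside a bounded interval. The bands in question are assumed isolated, as all bands of the lattice of [1] are [10]. In each band we count the energy and the quasimomentum $P=\pi q$ from the band minimum. The dispersion $E_P$ then rises from $0$ to the bandwidth $W$. With $X=\varepsilon x$ and the slow time $\varepsilon t$, the semiclassical motion is generated by

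$$H_\text{SC}=E_P+V(X). \tag{2}$$

Let $\rho(E)=dP/dE$ be the inverse group velocity, and let $L(v)$ be the width of a single-well trap at height $v$. We write $(f*g)(E)=\int_0^E f(E-v)g(v)\,dv$. The period of the orbit with energy $E<W$ is

$$\tau(E)=2\,(\rho*L')(E). \tag{3}$$

For a harmonic trap this is the frequency formula of [1]. It is then analytic in $E$ and diverges at the band top, so it is constant on no interval. Equation (3) is inverted by a function $g$ that depends on the band alone:

$$\rho*g=1,\qquad L=\tfrac12\,g*\tau . \tag{4}$$

We begin with particles in an arbitrary band. A trap is *isochronous up to* $E_c$ if all orbits with $E\le E_c$ close after a common time. By (4), the even single-well trap with constant period $\tau_0$ is

$$|X|=\frac{\tau_0}{4}\int_0^{V}g(v)\,dv . \tag{5}$$

This defines a trap only as long as $g$ is positive. Let $E^*$ be the first zero of $g$, and let $E_i$ be the energy of the first inflection point of the band.

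*Result 1. A trap that is isochronous up to $E_c$ exists if and only if $E_c<E^*$. In every band,*

$$E_i<E^*<W. \tag{6}$$

The oscillation frequency can thus be made independent of the initial quasimomentum, even past the maximum of the group velocity. At $E^*$ the walls of the trap become vertical. Asymmetric traps and multiple wells do not help.

We now turn to the holes, which follow the flow of the lowest band. In the tight-binding limit $W=4J$, and (4) can be solved by a power series. In units of $W$,

$$g_0(v)=\frac{1}{\pi\sqrt v}\Big(1-\frac v2-\frac{7v^2}{24}-\frac{59v^3}{240}-\dots\Big). \tag{7}$$

In terms of the site index $x$ and the central curvature $\nu$, the trap (5) becomes

$$V=\frac\nu2x^2+\frac{\nu^2}{48J}x^4+\frac{7\nu^3}{2880J^2}x^6+\dots \tag{8}$$

The series (7) has a single zero $\kappa$ in $(0,1)$, with $0.775<\kappa<0.785$. At the trap center this corresponds to the quasimomentum $q^*=(2/\pi)\arcsin\sqrt\kappa\approx0.69$. The holes created at $q_0=0.5$ in [1] lie well below this value. In the harmonic trap, their period at the center already exceeds the small-amplitude period by 18%. The tight-binding band turns out to be the least favorable case.

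*Result 2. For the lowest band of every one-dimensional lattice,*

$$E^*>\kappa W, \tag{9}$$

*and the quasimomentum at $E^*$ exceeds $q^*$. Deep lattices approach both bounds.*

A photocurrent involves two bands, h for the holes and p for the particles, and each requires a different trap. However, a particle excited at $q_0\ne0$ in a wide band climbs much higher up the trap than its hole. We can therefore shape the center for the holes and the outer part for the particles.

*Result 3. Choose a hole window $[0,E_h]$ and a particle window $[E_a,E_b]$ with $E_h<E^*_\text{h}$ and $E_h<E_a<E_b<E^*_\text{p}$. For any $\tau_\text{h}$ and every sufficiently large $\tau_\text{p}$, one trap gives the period $\tau_\text{h}$ throughout the hole window and $\tau_\text{p}$ throughout the particle window.*

In particular, the two periods can be commensurate. They can be equal if $E_b$ lies below the inflection point of band p and the group velocity of that band at $E_a-E_h$ exceeds every group velocity of band h.

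Classical isochrony does not by itself give equally spaced levels [11], and the trap also couples different bands. Both effects can be controlled. Let $\mathcal H_b$ be the space of states of band $b$ with energies in its window, defined precisely in S6. Its dimension is of order $1/\varepsilon$.

*Result 4. Let $V_0$ be a trap from Result 1 or 3, and let $\tau$ be a common multiple of its periods. There are traps $V_\varepsilon=V_0+O(\varepsilon^2)$ and phases $\theta_b(\varepsilon)$ such that, for every $N$, all small $\varepsilon$, all integers $n\ge1$ and all normalized $\psi\in\mathcal H_b$,*

$$\big\|e^{-iHn\tau/\varepsilon}\psi-e^{-in\theta_b}\psi\big\|\le C_N\,n\,\varepsilon^N . \tag{10}$$

*The uncorrected trap $V_0$ satisfies (10) with $N=1$. Conversely, if a window $[0,E_c]$ reaches $E^*$, no family of traps with a smooth limit revives all its states at a time of order $1/\varepsilon$.*

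Here $H$ is the full Hamiltonian (1). The unperturbed Fermi sea is stationary at any temperature, so only the density matrices of the holes and particles evolve. If these are supported in $\mathcal H_\text{h}$ and $\mathcal H_\text{p}$, then (10) returns each of them with relative trace-norm error at most $2C_Nn\varepsilon^N$. The hole depth, measured with any finite momentum resolution, returns with them. No Gaussian shape is assumed, which matters because the holes found in [3] are not Gaussian. If a weight $w$ of a wave packet lies outside $\mathcal H_b$, the bound (10) increases by $2\sqrt w$, independently of $n$.

These results concern an isolated, non-interacting gas. The bound (10) is asymptotic, and we have not evaluated $C_N$. We do not address the excess decay seen in the experiment, which remained unexplained in [3]. The threshold does not constrain driven traps or the engineered tunneling of [4,5].

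In conclusion, the dephasing of the atomic photocurrent can be removed by the shape of the confinement alone, for particles and holes at once. Below a sharp threshold, revivals persist to all orders in $\varepsilon$, including in deep lattices where none were seen in a harmonic trap. For holes, the admissible range always covers more than three quarters of the bandwidth.

---

# Supplemental Information

**We first invert the period function (S1) and establish the threshold (S2). We then treat the tight-binding band (S3), general lattices (S4) and the common trap for both bands (S5). The quantum dynamics is analyzed below the threshold in S6 and above it in S7.**

## S1. Inversion of the period function

An isolated one-dimensional band is even, analytic and strictly monotonic on $[0,\pi]$, with nondegenerate extrema [10]. Hence $\rho(E)=E^{-1/2}f(E)$ with $f$ smooth and positive on $[0,W)$, and $\rho$ diverges like $(W-E)^{-1/2}$ at the band top. The orbit of energy $E$ encloses the area $2\int_0^EP(E-v)L'(v)\,dv$. Its derivative with respect to $E$ is the period (3).

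Fix $c<W$. We call a function on $(0,c]$ *regular* if it is $E^{-1/2}$ times a smooth function on $[0,c]$. The substitution $v=Es$ shows that the convolution of two regular functions is smooth. It also shows that the convolution of a regular and a smooth function is $E^{1/2}$ times a smooth function.

We will repeatedly use the following standard property of Abel equations.

**(A)** For smooth $r$, the equation $\rho*y=r$ has exactly one integrable solution. It is regular, and it vanishes on every interval $[0,c']$ on which $r$ vanishes.

To see this, let $j(E)=E^{-1/2}$. Convolution with $j$ is injective because $j*j=\pi$. The function $B=j*\rho$ is smooth, with $B(0)=\pi f(0)>0$. Convolving the equation with $j$ and differentiating gives the equivalent equation

$$B(0)\,y+B'*y=(j*r)' . \tag{S1}$$

This is a Volterra equation of the second kind with a smooth kernel and a regular right-hand side. Its resolvent kernel is smooth, so it has a unique solution, which is regular. Uniqueness on $[0,c']$ gives the last claim.

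Taking $r=1$ defines $g$ on $(0,W)$, with $\sqrt E\,g(E)\to1/[\pi f(0)]$ as $E\to0$. Convolving (3) with $g$ gives (4).

## S2. Existence of the trap and position of the threshold

*Upper bound.* Suppose $g>0$ on $(0,W)$. For a small fixed $\delta$ and $E$ near $W$,

$$1=(\rho*g)(E)\ge C\int_0^\delta\frac{dv}{\sqrt{v\,(W-E+v)}},\qquad C>0 .$$

The right side diverges as $E\to W$. Therefore $g$ has a first zero $E^*<W$.

*Lower bound.* We adapt a positivity argument for decreasing Volterra kernels (cf. [12]). By definition, $\rho'<0$ on $(0,E_i)$. Suppose $E^*\le E_i$. Subtracting $\rho*g=1$ at $E^*$ and at $E^*-d$ gives

$$0=\int_0^{E^*-d}\!\big[\rho(E^*-v)-\rho(E^*-d-v)\big]g(v)\,dv+\int_{E^*-d}^{E^*}\!\rho(E^*-v)g(v)\,dv .$$

The first integrand is negative, and the range $E^*/3\le v\le E^*/2$ alone contributes less than $-Cd$. The second integral is $O(d^{3/2})$, since $g(v)=O(E^*-v)$. For small $d$ this is a contradiction, which proves (6).

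*Existence.* For $E_c<E^*$, the right side of (5) is $\sqrt V$ times a smooth positive function, and its derivative is positive. Thus $X^2$ is a smooth function of $V\in[0,E_c]$ with positive derivative, and its inverse $V(X)$ is smooth. We continue $V$ monotonically in $|X|$ to a constant above $E_c$. Since $L'=\tau_0g/2$, equation (3) gives $\tau(E)=\tau_0$.

*Nonexistence.* It suffices to exclude $E_c=E^*$. Suppose that, for some trap, the flow at a time $\tau>0$ is the identity on $\{H_\text{SC}<E^*\}$. Let $I$ be a component of $\{V<E^*\}$ containing a global minimum.

Any critical point of $V$ in the closure of $I$ gives a fixed point with $P=0$. By continuity, the linearized flow there is the identity at time $\tau$. Since the band curvature at $P=0$ is positive, this requires $V''>0$. All these critical points are therefore nondegenerate minima. It follows that there is exactly one, and that it lies inside $I$.

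So $I$ is a single well. Its width satisfies $L'=\sum1/|V'|>0$ on $(0,E^*]$, where the sum runs over the two turning points. The minimal period is continuous in $E$ and divides $\tau$, so it is a constant $\tau_0$. By (A), $L'=\tau_0g/2$, which contradicts $g(E^*)=0$. This completes Result 1.

## S3. The tight-binding band

Set $W=1$. Then $E_P=\sin^2(P/2)$ and $\rho_0(E)=[E(1-E)]^{-1/2}$. With the rising factorial $(\frac12)_n$, define

$$u_n=\frac{E^{n-1/2}}{(\frac12)_n},\qquad c_n=\frac{(\frac12)_n}{n!},\qquad a_n=(\tfrac12)_n\,c_n .$$

We have $\rho_0=\sum_na_nu_n$ and $u_n*u_m=\pi E^{n+m}/(n+m)!$. Define $b_n$ by the identity of formal series $(\sum_{n\ge0}a_nz^n)(1-\sum_{n\ge1}b_nz^n)=1$, that is,

$$b_n=a_n-\sum_{k=1}^{n-1}b_ka_{n-k}. \tag{S2}$$

Kaluza's theorem [13] states that all $b_n\ge0$ if $a_0=1$, $a_n>0$ and $a_{n+1}/a_n$ is nondecreasing. Here $a_{n+1}/a_n=(n+\frac12)^2/(n+1)$ increases, so $0\le b_n\le a_n$. Consequently

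$$g_0=\frac1\pi\Big(u_0-\sum_{n\ge1}b_nu_n\Big)=\frac{\phi(E)}{\pi\sqrt E},\qquad \phi(E)=1-\sum_{n\ge1}\frac{b_n}{(\frac12)_n}E^n \tag{S3}$$

converges for $E<1$ and solves $\rho_0*g_0=1$. Both $\phi$ and $g_0$ have negative derivatives on $(0,1)$, so the zero $\kappa$ is unique and simple.

The recursion gives $b_1,\dots,b_5=\frac14,\frac7{32},\frac{59}{128},\frac{3013}{2048},\frac{50735}{8192}$, and hence (7). Inserting (7) in (5), with $v=V/4J$ and $y=\nu x^2/8J$, gives $y=v-v^2/3-4v^3/45-\dots$. The inverse series is $v=y+y^2/3+14y^3/45+\dots$, which is (8).

To locate $\kappa$, put $d_n=(a_n-b_n)/(\frac12)_n\ge0$. Then

$$\phi(E)=2-(1-E)^{-1/2}+\sum_{n\ge2}d_nE^n,\qquad d_2,\dots,d_5=\tfrac1{12},\tfrac1{15},\tfrac{331}{6720},\tfrac{55}{1512}.$$

Because the ratios $a_{n+1}/a_n$ increase, $a_ka_{n-k}\le a_2a_{n-2}$ for $2\le k\le n-2$. For $n\ge6$, equation (S2) therefore yields

$$\frac{d_n}{c_n}\le\frac{2a_1a_{n-1}+(n-3)a_2a_{n-2}}{a_n}\le\frac{n}{2(n-\frac12)^2}+\frac{9(n-3)}{32(n-\frac32)^2}<0.15 .$$

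At $E=0.775$, the four listed terms sum to more than $0.1090$, while $(1-E)^{-1/2}-2<0.1082$. Thus $\phi(0.775)>0$.

At $E=0.785$, they sum to less than $0.1132$. The remaining terms contribute less than $0.15\sum_{n\ge6}c_nE^n<0.0308$, while $(1-E)^{-1/2}-2>0.1566$. Thus $\phi(0.785)<0$.

## S4. Lowest band of an arbitrary lattice

We again set $W=1$ and write $\rho=R\,\rho_0$. We first show that $R$ decreases.

The dispersion is determined by Hill's discriminant through $\Delta(E)=2\cos P$, so $\rho=|\Delta'|/\sqrt{4-\Delta^2}$. The discriminant is an entire function of order $1/2$, and its zero structure is classical [10]. The zeros of $4-\Delta^2$ are $0$ and the gap edges $\lambda_j^-\le\lambda_j^+$ for $j\ge1$, with $\lambda_1^-=1$. The derivative $\Delta'$ has one zero $\mu_j$ in each interval $[\lambda_j^-,\lambda_j^+]$ and no others. All these sequences grow like $j^2$. Hadamard factorization gives

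$$R(E)=R(0)\prod_{j\ge1}\frac{1-E/\mu_j}{\sqrt{(1-E/\lambda_j^+)(1-E/\lambda_{j+1}^-)}} . \tag{S4}$$

Since $1\le\mu_j\le\lambda_j^+<\lambda_{j+1}^-$, every factor is positive and strictly decreasing on $[0,1)$.

The next step is a continuous analog of Jurkat's comparison theorem for power series [13]. Consider the smooth function $S=\rho*g_0$, which has $S(0)=R(0)>0$. For $0<E_1<E_2\le\kappa$, define

$$M(u)=\rho_0(u)\,[g_0(E_2-u)-g_0(E_1-u)],$$

with $g_0=0$ for negative arguments. By S3, $M$ is negative on $(0,E_1)$ and positive on $(E_1,E_2)$. Its integral vanishes because $\rho_0*g_0=1$. Hence

$$S(E_2)-S(E_1)=\int_0^{E_2}[R(u)-R(E_1)]\,M(u)\,du<0 .$$

The kernel $K=-S'/S(0)$ is thus nonnegative on $[0,\kappa]$ and vanishes on no interval.

From $\rho*g=1$ we obtain $S*g=1*g_0$. Differentiating and iterating gives

$$g=\frac{g_0}{S(0)}+K*g=\frac{g_0+K*g_0+K*K*g_0+\dots}{S(0)} . \tag{S5}$$

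All terms are nonnegative on $(0,\kappa]$. The first is positive below $\kappa$, and the second is positive at $\kappa$. Therefore $E^*>\kappa$, which is (9).

Both $\rho$ and $\rho_0$ integrate to $\pi$ over the band, and their ratio decreases. It follows that $\int_0^E\rho\ge\int_0^E\rho_0$ for all $E$, which gives the bound on the quasimomentum.

Finally, let $z_j$ be the zero of $\Delta$ in band $j$, so that $\Delta=2\prod_{j\ge0}(1-E/z_j)$. As the lattice of [1] deepens, the bandwidth becomes exponentially small compared with the distances to the higher bands. In units of $W$, this gives $\sum_{j\ge1}1/z_j\to0$. Using $\Delta(1)=-2$, we find $\Delta\to2-4E$ locally uniformly in the complex plane. Thus $R\to1$ with its derivatives, $K\to0$, and $g\to g_0$ by (S5). Since $g_0$ changes sign at $\kappa$, we have $E^*\to\kappa$. This completes Result 2.

## S5. Common trap for particles and holes

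Choose $E'$ with $E_h<E'<\min(E_a,E^*_\text{h})$. Let $\chi$ be a smooth cutoff that equals one on $[0,E_h]$, lies in $(0,1]$ below $E'$, and vanishes above $E'$. We construct an even trap with $L'=\ell_\text{in}+\ell_\text{out}$, where

$$\ell_\text{in}=\tfrac12\tau_\text{h}\,\chi\,g_\text{h},\qquad \ell_\text{out}=\tfrac12\,g_\text{p}*\sigma' . \tag{S6}$$

Define the smooth function $\tau_\text{in}=2\rho_\text{p}*\ell_\text{in}$. We require $\sigma$ to be smooth, to vanish on $[0,E_h]$, and to equal $\tau_\text{p}-\tau_\text{in}$ on $[E_a,E_b]$.

Then $\ell_\text{out}$ is smooth and vanishes on $[0,E_h]$, so the holes have period $\tau_\text{h}$. By (3) and (4), the particles have period $\tau_\text{in}+\sigma$, which equals $\tau_\text{p}$ in their window. It remains to ensure $\ell_\text{out}>0$ on $(E_h,E_b]$. Once this holds, $L'>0$, and the trap is smooth as in S2.

Let $\chi_1$ and $\chi_2$ be smooth steps from zero to one, rising strictly on $(E_h,E')$ and $(E',E_a)$, respectively. With $\sigma=\tau_\text{p}\chi_1-\chi_2\tau_\text{in}$,

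$$2\ell_\text{out}=\tau_\text{p}\,g_\text{p}*\chi_1'-g_\text{p}*(\chi_2\tau_\text{in})' .$$

Because $E_b<E^*_\text{p}$, the function $g_\text{p}*\chi_1'$ is positive on $(E_h,E_b]$ and bounded away from zero on $[E',E_b]$. The last term is bounded, independent of $\tau_\text{p}$, and zero below $E'$. Every sufficiently large $\tau_\text{p}$ therefore works, which proves Result 3.

Now let $E_b$ lie below the inflection point of band p. Then $\tau_\text{in}'<0$ on $[E_a,E_b]$. For any $\tau_\text{p}>\tau_\text{in}(E_a)$ we can choose $\sigma$ strictly increasing above $E_h$, and positivity is automatic. Under the velocity condition of the main text, $\rho_\text{p}(E_a-E')<\min\rho_\text{h}$ for $E'$ close to $E_h$. Consequently

$$\tau_\text{in}(E_a)\le\tau_\text{h}\,\rho_\text{p}(E_a-E')\int_0^{E'}\!g_\text{h}<\tau_\text{h}\,(\rho_\text{h}*g_\text{h})(E')=\tau_\text{h},$$

and $\tau_\text{p}=\tau_\text{h}$ is allowed.

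## S6. Quantum revivals to all orders

We use two published results. Angular brackets denote the time average over a classical orbit.

**(B) Band decoupling** (Theorem 3 and its corollary in [14]). For an isolated band $b$ there are an orthogonal projection $\Pi_b$, within $O(\varepsilon)$ of the Bloch band projection, and a unitary map $U_b$ from its range to $L^2$ of the Brillouin zone, such that

$$\big\|(e^{-iHt}-U_b^\dagger e^{-i\hat h_bt}U_b)\Pi_b\big\|=O\big(\varepsilon^\infty(1+|t|)\big). \tag{S7}$$

The self-adjoint operator $\hat h_b$ is the Weyl quantization of a symbol with a full expansion

$$h_b=E_P+V(X)+\varepsilon V'(X)\mathcal A(P)+\dots,$$

where $\mathcal A$ is the Berry connection. We drop the constant energy of the band minimum, which only contributes a phase. In this construction each coefficient is a polynomial in the derivatives of $V$, and the estimates are uniform when these derivatives are uniformly bounded. We may therefore let $V$ depend on $\varepsilon$. Adding $\varepsilon^jw$ to $V$ adds $\varepsilon^jw+O(\varepsilon^{j+1})$ to $h_b$.

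**(C) Bohr–Sommerfeld rule to all orders** [15]. Let $k\sim k_0+\varepsilon k_1+\dots$ be a real symbol on the plane, bounded with all derivatives. Suppose that $\{k_0\le c\}$ is a compact disk whose only critical point is a nondegenerate minimum, and that $\liminf k_0>c$ at infinity. Then the eigenvalues below $c$ are, uniformly down to the ground state,

$$F\big(\varepsilon(l+\tfrac12);\varepsilon\big)+O(\varepsilon^\infty),\qquad F(I;\varepsilon)\sim\sum_{j\ge0}\varepsilon^jF_j(I),\quad l=0,1,\dots \tag{S8}$$

The $F_j$ are smooth. $F_0$ is the energy as a function of the action, and $F_1=\langle k_1\rangle$.

We define $\mathcal H_b$ as the image under $U_b^\dagger$ of the spectral subspace of $\hat h_b$ belonging to the window. All inequalities on the windows are strict, so we may carry out the constructions for slightly larger windows. This takes care of levels near their edges.

*Reduction to the plane.* For $c<W$ at the top of a window, the set $\{H_\text{SC}\le c\}$ is a disk that avoids the zone boundary. Extend $h_b$ from a neighborhood of this disk to a symbol $k$ as in (C). By ellipticity, an eigenfunction of $\hat h_b$ in the window is $O(\varepsilon^\infty)$ outside any neighborhood of the disk [16]. Cutting it off near the zone boundary gives an $O(\varepsilon^\infty)$ quasimode for $k$. Every level in the window is therefore of the form (S8).

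*Orders zero and one.* For the trap $V_0$ we have $F_0'=2\pi/\tau_b$ throughout the window. Since $\dot P=-V_0'(X)$ and the orbits do not wind around the Brillouin zone,

$$F_1=-\frac1{\tau(E)}\oint\mathcal A(P)\,dP=0 .$$

The levels are thus equally spaced up to $O(\varepsilon^2)$.

*Higher orders.* Add $\varepsilon^jw(V_0(X))$ to the trap, with $j\ge2$. The level spacing is of order $\varepsilon$, so first-order perturbation theory has an error $O(\varepsilon^{2j-1})=o(\varepsilon^j)$. The Wigner function of an eigenstate converges to the unique invariant probability measure on its orbit [16]. Hence $F_0,\dots,F_{j-1}$ are unchanged, and $F_j$ changes by

$$\langle w\rangle_b(E)=\frac{2}{\tau(E)}\big(\rho_b*(wL')\big)(E). \tag{S9}$$

Here $\sqrt v\,L'(v)$ is smooth and positive. By (A), any smooth function of $E$ equals $\langle w\rangle_b$ for some smooth $w$. If that function vanishes on $[0,E_h]$, so does $w$.

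Regard $F_j$ as a function of $E$. We first choose $w_1$ with $\langle w_1\rangle_\text{h}=-F_j^\text{h}$ on $[0,E_h]$ and extend it smoothly. For a single band this is all that is needed. For two bands, we then choose $w_2$ with

$$\langle w_2\rangle_\text{p}=-\chi_1\,\big(F_j^\text{p}+\langle w_1\rangle_\text{p}\big),$$

where $\chi_1$ is the step from S5. Since $w_2$ vanishes on $[0,E_h]$, it does not affect the hole orbits. The sum $w^{(j)}=w_1+w_2$ therefore cancels $F_j$ in both windows.

We proceed by induction on $j$, cutting off every $w^{(j)}$ at a fixed height just above the windows. Borel's lemma provides a trap

$$V_\varepsilon\sim V_0+\sum_{j\ge2}\varepsilon^jw^{(j)}(V_0).$$

For this trap, all levels in the window of band $b$ have the form

$$\text{const}+\frac{2\pi\varepsilon}{\tau_b}\,l+O(\varepsilon^\infty).$$

At $t=n\tau/\varepsilon$ their phases agree modulo $2\pi$ up to $O(n\varepsilon^\infty)$. Together with (S7), this proves (10). Without the corrections, the level error $O(\varepsilon^2)$ gives (10) with $N=1$.

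## S7. Absence of revivals above the threshold

Let traps $V_\varepsilon$ converge to a trap $V_0$, uniformly with each derivative. Suppose that all states in the window $[0,E_c]$ return up to a phase, with an error tending to zero, at times $t_\varepsilon$ with $\varepsilon t_\varepsilon\to\tau\in(0,\infty)$.

Take a coherent state centered at a point with $H_\text{SC}<E_c$. It lies in the window up to a vanishing error. By (S7) and Egorov's theorem [16], at time $t_\varepsilon$ it is concentrated at the image of that point under the classical flow at time $\tau$. States concentrated at distinct points become orthogonal as $\varepsilon\to0$, so the two points coincide. The flow is therefore the identity on $\{H_\text{SC}<E_c\}$, and S2 gives $E_c<E^*$. This completes Result 4.

For the tight-binding band we can also bound the dephasing that remains above the threshold. Set $W=1$, let $G(E)=\int_0^Eg_0$, and take $\kappa<E_c<1$. Every single-well trap has $L(E_c)\ge L(\kappa)$. By (4), this reads

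$$\int_0^\kappa[g_0(\kappa-E)-g_0(E_c-E)]\,\tau(E)\,dE\le\int_\kappa^{E_c}g_0(E_c-E)\,\tau(E)\,dE .$$

Both weights are positive by S3. The largest and smallest periods in the window therefore obey

$$\frac{\tau_\text{max}}{\tau_\text{min}}\ge1+\frac{G(\kappa)-G(E_c)}{G(E_c-\kappa)} . \tag{S10}$$

This lower bound on the spread of periods is positive above the threshold and sets in as $(E_c-\kappa)^{3/2}$.
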